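\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat*{\section}{\normalsize\bfseries}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\normalsize{\bf A SHORT PROOF OF THE THREE-TERM ASYMPTOTIC EXPANSION
FOR THE VISCOUS FORNBERG-WHITHAM EQUATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[0]{2020 Mathematics Subject Classification: 35B40, 35Q53.}

\begin{abstract}
Fukuda and Itasaka determined the first three asymptotic profiles of small
solutions to the viscous Fornberg-Whitham equation. We give a short,
self-contained proof of their results. One fixed point argument bounds all
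derivatives of the solution in $L^{1}$. The Hopf-Cole transformation then gives
the sharp distance to the nonlinear diffusion wave without a bootstrap, and both
higher-order profiles are read off from one exact identity. The expansion holds
for every derivative and in every $L^{p}$, for data in $L^{1}_{1}\cap H^{1}$
that are small in $L^{1}$. We also correct a sign in the third profile.
\end{abstract}

\medskip
\noindent
{\bf Keywords:} Viscous Fornberg-Whitham equation, nonlinear diffusion wave,
Hopf-Cole transformation, higher-order asymptotic profiles.

\section{Introduction}

This paper concerns the large time behavior of solutions to the initial value
problem
\begin{equation}\label{VFW}
\begin{split}
u_{t}+\beta uu_{x}+\int_{\R}Be^{-b|x-y|}u_{y}(y,t)dy&=\mu u_{xx},
\quad x\in\R,\ t>0,\\
u(x,0)&=u_{0}(x),\quad x\in\R,
\end{split}
\end{equation}
with $\beta\neq0$ and $B,b,\mu>0$. The inviscid equation goes back to
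Whitham~\cite{W67} and Fornberg and Whitham~\cite{FW78}, and its solutions can
break in finite time~\cite{CE98}. With viscosity, small solutions are global and
behave to leading order like solutions of the Burgers equation.

Let us recall the earlier work. For the KdV-Burgers equation, Karch~\cite{K99}
proved convergence to a self-similar solution of the Burgers equation. Hayashi
and Naumkin~\cite{HN06} and Kaikina and Ruiz-Paredes~\cite{KP05} found the next
term, which has size $t^{-1}\log t$ in $L^{\infty}$. Similar terms occur for the
generalized Burgers, generalized KdV-Burgers and BBM-Burgers
equations~\cite{K07,F19,FIk}. For \eqref{VFW}, Fukuda and Itasaka~\cite{FI}
obtained these two profiles and also a third one, of size $t^{-1}$.
Fukuda~\cite{F22} later treated nonlinearities of higher degree. Our purpose is
to simplify the proof of the three theorems of~\cite{FI}.

We use the profiles of~\cite{FI}. Put
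\[
\alpha:=\frac{2B}{b},\quad \gamma:=\frac{2B}{b^{3}},\quad
a:=\frac{\beta}{2\mu},\quad M:=\int_{\R}u_{0}dx,\quad
G(x,t):=\frac{e^{-x^{2}/4\mu t}}{\sqrt{4\pi\mu t}},\quad
\zeta:=\frac{x-\alpha(1+t)}{\sqrt{1+t}}.
\]
The nonlinear diffusion wave is $\chi(x,t):=(1+t)^{-1/2}\chi_{*}(\zeta)$, where
\begin{equation}\label{chi}
\chi_{*}(x):=\frac{1}{a}\,
\frac{(e^{aM}-1)G(x,1)}{1+(e^{aM}-1)\int_{x}^{\infty}G(y,1)dy}.
\end{equation}
For $s\ge1$ we write $E_{s,1}:=\|u_{0}\|_{H^{s}}+\|u_{0}\|_{L^{1}_{1}}$.

\begin{thm}\label{thm1}
Let $s\ge1$, and let $u_{0}\in L^{1}(\R)\cap H^{s}(\R)$ with $\|u_{0}\|_{L^{1}}$
sufficiently small. Then \eqref{VFW} has exactly one solution
$u\in C([0,\infty);H^{s})$. If also $u_{0}\in L^{1}_{1}(\R)$, then
\[
\|\p_{x}^{l}(u-\chi)(t)\|_{L^{p}}
\le CE_{s,1}(1+t)^{-1+\frac{1}{2p}-\frac{l}{2}}\log(2+t),\quad t\ge0,
\]
for $p\in[2,\infty]$ and integers $0\le l\le s-1$.
\end{thm}

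The second profile is built from
\[
\eta_{*}(x):=\exp\Bigl(a\int_{-\infty}^{x}\chi_{*}dy\Bigr),\quad
V_{*}:=\bigl(\eta_{*}G(\cdot,1)\bigr)',\quad
d:=\int_{\R}\eta_{*}^{-1}\chi_{*}^{3}dx,\quad
\kappa:=\frac{\gamma a^{2}}{2}=\frac{\beta^{2}B}{4b^{3}\mu^{2}}.
\]
We set $\eta(x,t):=\eta_{*}(\zeta)$ and
$V(x,t):=-\kappa d\,V_{*}(\zeta)(1+t)^{-1}\log(1+t)$.

\begin{thm}\label{thm2}
Let $u_{0}\in L^{1}_{1}(\R)\cap H^{1}(\R)$ with $\|u_{0}\|_{L^{1}}$ sufficiently
small. Then
\[
\|\p_{x}^{l}(u-\chi-V)(t)\|_{L^{p}}
\le C\|u_{0}\|_{L^{1}_{1}}(1+t)^{-1+\frac{1}{2p}-\frac{l}{2}},\quad t\ge1,
\]
for all $p\in[1,\infty]$ and all integers $l\ge0$.
\end{thm}

The third profile has two parts. With $D:=(b^{2}-\p_{x}^{2})^{-1}\p_{x}^{2}$ and
$\psi:=u-\chi$, the first part is $W(x,t):=\theta V_{*}(\zeta)(1+t)^{-1}$, where
\begin{gather}
\theta:=\int_{\R}z_{0}dx+\int_{0}^{\infty}\!\!\int_{\R}\rho\,dxdt,\qquad
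z_{0}(x):=\eta(x,0)^{-1}\int_{-\infty}^{x}\psi(y,0)dy,\label{theta}\\
\rho:=-\eta^{-1}\Bigl(\frac{\beta}{2}\psi^{2}+\alpha D\psi
+\gamma D\chi_{xx}\Bigr).\label{rho}
\end{gather}
The second part is $\Psi(x,t):=\Psi_{*}(\zeta)(1+t)^{-1}$, where
\begin{gather}
\Psi_{*}:=(\eta_{*}\Phi)',\qquad
\Phi:=\int_{0}^{1}G(1-\tau)*F(\tau)d\tau,\label{Phi}\\
F(x,\tau):=\tau^{-\frac32}F_{*}\Bigl(\frac{x}{\sqrt{\tau}}\Bigr),\qquad
F_{*}:=\gamma\eta_{*}^{-1}\chi_{*}''-\kappa d\,G(\cdot,1).\label{F}
\end{gather}
We put $Q:=W-\Psi$. The main theorem is the following.

\begin{thm}\label{thm3}
Under the assumptions of Theorem~{\rm\ref{thm2}}, the integrals in \eqref{theta}
converge absolutely, and
\begin{equation}\label{main}
\lim_{t\to\infty}(1+t)^{1-\frac{1}{2p}+\frac{l}{2}}
\|\p_{x}^{l}(u-\chi-V-Q)(t)\|_{L^{p}}=0
\end{equation}
for all $p\in[1,\infty]$ and all integers $l\ge0$.
\end{thm}

The norms of $V$ and $Q$ are given by scaling, so the sharp rates follow at
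once.

\begin{cor}
Under the same assumptions, as $t\to\infty$,
\begin{align*}
\|\p_{x}^{l}(u-\chi)(t)\|_{L^{p}}
&=\bigl(|\kappa d|\,\|\p_{x}^{l}V_{*}\|_{L^{p}}+o(1)\bigr)
(1+t)^{-1+\frac{1}{2p}-\frac{l}{2}}\log(1+t),\\
\|\p_{x}^{l}(u-\chi-V)(t)\|_{L^{p}}
&=\bigl(\|\p_{x}^{l}(\theta V_{*}-\Psi_{*})\|_{L^{p}}+o(1)\bigr)
(1+t)^{-1+\frac{1}{2p}-\frac{l}{2}}.
\end{align*}
The first constant is positive if $M\neq0$, because $\chi_{*}$, and hence $d$,
has the sign of $M$.
\end{cor}

\begin{rem}\label{rem.sign}
{\rm In the arXiv version of~\cite{FI}, to which all our references are made,
the third profile is printed as $W+\Psi$, with the same $W$ and $\Psi$ as above.
The sign of the source term is reversed there in the Duhamel formula in the
proof of Proposition~6.4. The correction is necessary: Remark~\ref{rem.end}
shows that \eqref{main} fails for $W+\Psi$ whenever $M\neq0$. When $M=0$ we have
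$\Psi=0$ and the two statements agree.}
\end{rem}

\begin{rem}
{\rm With this correction, Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}
contain Theorems~1.1, 1.3 and~1.6 of~\cite{FI}. Those theorems require $p\ge2$
and smallness in $H^{s}$ as well as in $L^{1}$. The first has $(1+t)^{\varepsilon}$
in place of the logarithm, the second requires $l\le s-2$, and the third requires
$l\le s-3$ and $z_{0}\in L^{1}_{1}(\R)$.}
\end{rem}

The proof in~\cite{FI} first compares two Green functions and estimates $u-\chi$
by a bootstrap. It then treats each further profile by a new round of $L^{p}$
estimates, using results from~\cite{F19,K07}. We avoid these steps by means of
two observations. First, all derivatives of $u$ obey the $L^{1}$ bounds of the
heat kernel. Bounds of this kind survive every operation we need, so one short
lemma handles all $l$ and $p$ together. Second, the Hopf-Cole transform of $u$
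itself solves a heat equation whose source is already known to be $O(t^{-1})$ in
$L^{1}$. This gives the sharp bound for $u-\chi$ immediately. What remains is
the identity \eqref{identity} and dominated convergence.

The individual tools are not new. The Hopf-Cole transformation~\cite{C51,H50}
was applied to solutions of perturbed Burgers equations in~\cite{BKL,SSSU} and,
as we recall, to the KdV-Burgers equation in~\cite{HN06,KP05}. Its linearized
form \eqref{aux} is the representation formula used in~\cite{K07,F19,FI}, and
the splitting of the source into $\rho$, $F$ and a Gaussian is taken
from~\cite{FI}. The fixed point norm combines the scale-invariant norm of
T.~Kato~\cite{TK} with an exponential Fourier weight, as
in~\cite{FT,LR,OT,BB}. Lemma~\ref{lem.mass} is a form of the classical
convergence to the heat kernel (cf.~\cite{Z93}). No result of these papers is
assumed below.

Section~2 constructs the solution, and Section~3 collects the rules of
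calculation. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in
Sections~4, 5 and~6, respectively.

\medskip
\noindent
{\bf Notations.} We write $\|f\|_{p}:=\|f\|_{L^{p}(\R)}$ and
$\|f\|_{L^{1}_{1}}:=\int_{\R}(1+|x|)|f|dx$, and $\hat f$ is the unitary Fourier
transform in $x$. We abbreviate $\delta:=\|u_{0}\|_{1}$ and
$N:=\|u_{0}\|_{L^{1}_{1}}$, so that $|M|\le\delta\le N$, and we assume
$0<\delta\le1$. Constants may depend on $\beta,B,b,\mu,s,l$, but not on $t$ or
$u_{0}$.

For a function $w(t)\ge0$, the notation $f\in\cO(w)$ means that
\[
\|\p_{x}^{l}f(t)\|_{1}\le C_{l}\,w(t)\,t^{-l/2}
\quad\text{for all } t>0 \text{ and all integers } l\ge0.
\]
Clearly $f\in\cO(w)$ implies $f_{x}\in\cO(t^{-1/2}w)$. Since
$\|g\|_{\infty}\le\|g'\|_{1}$ for $g\in W^{1,1}(\R)$, it also implies
\begin{equation}\label{Lp}
\|\p_{x}^{l}f(t)\|_{p}
\le\|\p_{x}^{l}f(t)\|_{1}^{1/p}\|\p_{x}^{l+1}f(t)\|_{1}^{1-1/p}
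\le Cw(t)\,t^{-\frac12+\frac{1}{2p}-\frac{l}{2}},\quad 1\le p\le\infty.
\end{equation}

\section{Global Existence and Decay Estimates}

The operator $K:=b^{2}(b^{2}-\p_{x}^{2})^{-1}$ is convolution with the
probability density $\frac b2e^{-b|x|}$, and
\begin{equation}\label{D}
D=K-1=b^{-2}K\p_{x}^{2}.
\end{equation}
The nonlocal term in \eqref{VFW} equals $\alpha Ku_{x}=\alpha u_{x}+\alpha Du_{x}$.
From now on we use $x-\alpha(1+t)$ as the space variable and keep the names of
all functions. This changes $N$ by a factor of at most $1+\alpha$ and leaves the
other norms and $\theta$ unchanged. Now $\zeta=x/\sqrt{1+t}$, and the equation
is
\begin{equation}\label{eq}
u_{t}+\Bigl(\frac\beta2u^{2}+\alpha Du\Bigr)_{x}=\mu u_{xx}.
\end{equation}
The Green function $S$ of its linear part is given by
$\hat S(\xi,t)=(2\pi)^{-1/2}e^{-\mu t\xi^{2}+it\omega(\xi)}$, where
$\omega(\xi):=\alpha\xi^{3}/(b^{2}+\xi^{2})$.

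\begin{lem}\label{lem.D}
Let $\Gamma=S$ or $\Gamma=G$. Then $\Gamma\in\cO(1)$. If $h\in L^{1}(\R)$ and
$f\in\cO(w)$, with $w$ integrable on bounded intervals, then
\[
\Gamma(t)*h+\int_{0}^{t}\Gamma(t-\tau)*f(\tau)d\tau
\in\cO\Bigl(\|h\|_{1}+\int_{0}^{t}w(\tau)d\tau\Bigr).
\]
\end{lem}

\begin{proof}
We have $|\omega'(\xi)|\le3\alpha\xi^{2}/(b^{2}+\xi^{2})\le C|\xi|$. Hence, for
either kernel, $m:=\xi^{l}\hat\Gamma(\xi,t)$ satisfies
$\|m\|_{2}\le Ct^{-l/2-1/4}$ and $\|\p_{\xi}m\|_{2}\le Ct^{-l/2+1/4}$. The
Schwarz inequality on $|x|\le\sqrt t$ and on $|x|\ge\sqrt t$, together with
Plancherel's theorem, gives
\[
\|\p_{x}^{l}\Gamma(t)\|_{1}
\le C\bigl(t^{1/4}\|m\|_{2}+t^{-1/4}\|\p_{\xi}m\|_{2}\bigr)\le Ct^{-l/2}.
\]
Thus $\Gamma\in\cO(1)$ and $\Gamma*h\in\cO(\|h\|_{1})$. Derivatives may be put
on either factor of a convolution, so
\begin{equation}\label{either}
\|\p_{x}^{l}(\Gamma(t-\tau)*f(\tau))\|_{1}
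\le Cw(\tau)\min\{(t-\tau)^{-l/2},\tau^{-l/2}\}\le Cw(\tau)t^{-l/2}.
\end{equation}
It remains to integrate in $\tau$.
\end{proof}

\begin{thm}\label{GE}
Let $s\ge1$ and $u_{0}\in L^{1}(\R)\cap H^{s}(\R)$, with $\delta$ sufficiently
small. Then \eqref{eq} has exactly one solution $u\in C([0,\infty);H^{s})$ with
$u(0)=u_{0}$. It satisfies $\|u(t)\|_{H^{s}}\le C\|u_{0}\|_{H^{s}}$ and
$u\in\cO(\delta)$.
\end{thm}

\begin{proof}
In $C([0,\infty);H^{s})$ the problem is equivalent to
\begin{equation}\label{int}
u=S*u_{0}+\Lambda(u,u),\qquad
\Lambda(u,v)(t):=-\frac\beta2\,\p_{x}\int_{0}^{t}S(t-\tau)*(uv)(\tau)d\tau.
\end{equation}
Since $H^{s}$ is an algebra and
$\|\xi e^{-\mu\sigma\xi^{2}}\|_{\infty}=C\sigma^{-1/2}$, the form $\Lambda$
preserves this class. Two solutions satisfy
$\|(u-v)(t)\|_{2}\le C_{u,v,T}\int_{0}^{t}(t-\tau)^{-1/2}\|(u-v)(\tau)\|_{2}d\tau$
on $[0,T]$, so they coincide by Gronwall's lemma.

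For existence, put $\lambda:=\delta/\|u_{0}\|_{H^{s}}$, and let $X$ be the Banach
space of all $u\in C([0,\infty);H^{s})$ for which
\[
\|u\|_{X}:=\sup_{t>0}\Bigl(t^{1/4}\|e^{\sqrt t|\xi|}\hat u(t)\|_{2}
+\lambda\|u(t)\|_{H^{s}}\Bigr)
\]
is finite. From $|\hat u_{0}|\le\delta$ we get $\|S*u_{0}\|_{X}\le C\delta$. For
$u,v\in X$ we have
\[
\|e^{\sqrt\tau|\xi|}\widehat{uv}(\tau)\|_{\infty}+\lambda\|(uv)(\tau)\|_{H^{s}}
\le C\tau^{-1/2}\|u\|_{X}\|v\|_{X}.
\]
For the first term, use $|\xi|\le|\xi-\xi'|+|\xi'|$ and the Schwarz inequality
in the convolution $\hat u*\hat v$. For the second, use Young's inequality in
the form
$\|uv\|_{H^{s}}\le C(\|\hat u\|_{1}\|v\|_{H^{s}}+\|\hat v\|_{1}\|u\|_{H^{s}})$,
and
$\|\hat u(\tau)\|_{1}\le\|e^{-\sqrt\tau|\xi|}\|_{2}\,\tau^{-1/4}\|u\|_{X}
=\tau^{-1/2}\|u\|_{X}$.
Now $\sqrt t\le\sqrt{t-\tau}+\sqrt\tau$ and
$\|\xi e^{\sqrt\sigma|\xi|-\mu\sigma\xi^{2}}\|_{2}=C\sigma^{-3/4}$, so
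\[
\|\Lambda(u,v)\|_{X}\le C\|u\|_{X}\|v\|_{X}\sup_{t>0}\int_{0}^{t}
\Bigl(\frac{t^{1/4}}{(t-\tau)^{3/4}}+\frac{1}{(t-\tau)^{1/2}}\Bigr)
\frac{d\tau}{\tau^{1/2}}\le C\|u\|_{X}\|v\|_{X}.
\]
The constants do not depend on $\lambda$. For small $\delta$, the contraction
principle therefore gives a solution with $\|u\|_{X}\le C\delta$. This includes
the $H^{s}$ bound.

Finally, $(\sqrt t|\xi|)^{l}\le l!\,e^{\sqrt t|\xi|}$ yields
$\|\p_{x}^{l}u(t)\|_{2}\le C\delta t^{-1/4-l/2}$ for every $l$. By the Leibniz
rule and the Schwarz inequality, $u^{2}\in\cO(\delta^{2}t^{-1/2})$. By
Lemma~\ref{lem.D}, the integral in $\Lambda(u,u)$ belongs to
$\cO(\delta^{2}t^{1/2})$. Hence $\Lambda(u,u)\in\cO(\delta^{2})$ and
$u\in\cO(\delta)$.
\end{proof}

\section{Basic Estimates and Auxiliary Problem}

We call a real function $A(x,t)$ a \emph{multiplier} if
$\|\p_{x}^{l}A(t)\|_{\infty}\le C_{l}t^{-l/2}$ for all $t>0$ and $l\ge0$.

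\begin{lem}\label{lem.rules}
Let $A$ be a multiplier, $f\in\cO(w)$ and $\tilde f\in\cO(\tilde w)$.
\begin{itemize}
\item[{\rm(i)}] $k(A)$ is a multiplier for every $k\in C^{\infty}(\R)$. If $w=1$,
then $\int_{-\infty}^{x}fdy$ is a multiplier.
\item[{\rm(ii)}] $Af\in\cO(w)$ and $f\tilde f\in\cO(t^{-1/2}w\tilde w)$.
\item[{\rm(iii)}] $Df\in\cO((1+t)^{-1}w)$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from the chain rule, the Leibniz rule and \eqref{Lp}
with $p=\infty$. For (iii), \eqref{D} gives
$\|Dg\|_{1}\le\min\{2\|g\|_{1},b^{-2}\|g''\|_{1}\}$, and we take
$g=\p_{x}^{l}f(t)$.
\end{proof}

Integrating \eqref{chi}, we find
\[
\eta_{*}(x)^{-1}=e^{-aM}+(1-e^{-aM})\int_{x}^{\infty}G(y,1)dy,\qquad
\chi_{*}=a^{-1}(1-e^{-aM})\,\eta_{*}G(\cdot,1).
\]
Thus $\eta^{-1}$ solves the heat equation, and
$(\eta^{-1})_{x}=-a\chi\eta^{-1}$. Consequently
$\chi_{t}+\beta\chi\chi_{x}=\mu\chi_{xx}$ and $\int_{\R}\chi dx=M$. Also,
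$\chi_{*}$ is a Schwartz function, with each seminorm at most $C\delta$. By
scaling,
\begin{equation}\label{chi-est}
\chi\in\cO(\delta),\qquad \chi_{xx}\in\cO(\delta(1+t)^{-1}),\qquad
\eta\text{ and }\eta^{-1}\text{ are multipliers}.
\end{equation}

Our auxiliary problem involves the operator
$\cL:=\p_{t}+\beta\chi\p_{x}-\mu\p_{x}^{2}$. The two equations for $\eta^{-1}$
and the relation $2\mu a=\beta$ give
$(\p_{t}-\mu\p_{x}^{2})(\eta^{-1}f)=\eta^{-1}\cL f$. So every
$f\in Z:=C([0,\infty);H^{2})\cap C^{1}([0,\infty);L^{2})$ satisfies the Duhamel
formula
\begin{equation}\label{aux}
(\eta^{-1}f)(t)=G(t)*(\eta^{-1}f)(0)
+\int_{0}^{t}G(t-\tau)*(\eta^{-1}\cL f)(\tau)d\tau.
\end{equation}

In the rest of the paper, $u$ is the solution from Theorem~\ref{GE} and
$u_{0}\in L^{1}_{1}(\R)$. Then $\psi=u-\chi\in\cO(\delta)$, so
\[
\varphi(x,t):=\int_{-\infty}^{x}\psi(y,t)dy
\]
is a multiplier.

\begin{lem}\label{lem.phi}
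We have $\|\varphi(0)\|_{1}\le CN$, $\varphi\in Z$ and
\begin{equation}\label{phi-eq}
\cL\varphi=-\frac\beta2\psi^{2}-\alpha Du.
\end{equation}
\end{lem}

\begin{proof}
Since $\psi(0)$ has integral zero, also
$\varphi(x,0)=-\int_{x}^{\infty}\psi(y,0)dy$. Using this for $x>0$ and the
definition for $x<0$, we get $\|\varphi(0)\|_{1}\le\|x\psi(0)\|_{1}\le CN$. As
$\varphi(0)$ is bounded, it lies in $L^{2}$.

Subtracting the Burgers equation from \eqref{eq} gives $\psi_{t}=J_{x}$, where
\[
J:=\mu\psi_{x}-\beta\chi\psi-\frac\beta2\psi^{2}-\alpha Du\in C([0,\infty);L^{2}).
\]
Hence $\varphi(t)-\varphi(0)$ and $\int_{0}^{t}Jd\tau$ have the same
$x$-derivative. The former vanishes at $-\infty$ and the latter is in $L^{2}$,
so they are equal. This proves $\varphi\in C^{1}([0,\infty);L^{2})$ and
$\varphi_{t}=J$, which is \eqref{phi-eq}. Finally,
$\varphi_{x}=\psi\in C([0,\infty);H^{1})$.
\end{proof}

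\section{Asymptotic Behavior}

We now remove the quadratic term from \eqref{phi-eq} by the Hopf-Cole
transformation.

\begin{prop}\label{prop.psi}
We have $\psi\in\cO(w_{0})$, where
\[
w_{0}(t):=\min\{\delta,Nt^{-1/2}\}+\delta t^{-1/2}\log(1+t).
\]
\end{prop}

\begin{proof}
Let $g(q):=(1-e^{-aq})/a$. Then $g(\varphi)\in Z$, because $g$ is smooth and
$g(0)=0$. By \eqref{phi-eq} and $\mu a=\beta/2$,
\[
\cL g(\varphi)=e^{-a\varphi}\bigl(\cL\varphi+\mu a\psi^{2}\bigr)
=-\alpha e^{-a\varphi}Du.
\]
By Theorem~\ref{GE} and Lemma~\ref{lem.rules}, it follows that
$\eta^{-1}\cL g(\varphi)\in\cO(\delta(1+t)^{-1})$. Moreover
$\|g(\varphi(0))\|_{1}\le CN$. So \eqref{aux} and Lemma~\ref{lem.D} give
\[
\eta^{-1}g(\varphi)\in\cO\bigl(N+\delta\log(1+t)\bigr).
\]
The function $k(q):=q/g(q)$, with $k(0):=1$, is smooth on $\R$. Hence
$k(\varphi)$ is a multiplier, and
$\varphi=\eta\,k(\varphi)\cdot\eta^{-1}g(\varphi)$ belongs to the same class.
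Differentiating, we obtain $\psi\in\cO(t^{-1/2}(N+\delta\log(1+t)))$. Together
with $\psi\in\cO(\delta)$, this is the assertion.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm1}}]
Existence and uniqueness are contained in Theorem~\ref{GE}. For $t\ge1$, the
estimate follows from Proposition~\ref{prop.psi} and \eqref{Lp}. For $t\le1$, it
follows from $\|\psi(t)\|_{H^{s}}\le CE_{s,1}$ and the Sobolev embedding.
\end{proof}

\section{Second Asymptotic Profile}

By \eqref{D} and $\alpha=\gamma b^{2}$, we have
$\alpha D\chi=\gamma K\chi_{xx}=\gamma\chi_{xx}+\gamma D\chi_{xx}$. In view of
\eqref{rho} and \eqref{F}, equation \eqref{phi-eq} therefore reads
\begin{equation}\label{split}
\eta^{-1}\cL\varphi=\rho-\gamma\eta^{-1}\chi_{xx}
=\rho-F(1+t)-\frac{\kappa d}{1+t}G(1+t).
\end{equation}
The next two lemmas deal with $\rho$ and $F$.

\begin{lem}\label{lem.rho}
There is a function $r(t)$ such that $\rho\in\cO(r)$ and
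$\int_{0}^{\infty}r\,dt\le CN$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop.psi}, Lemma~\ref{lem.rules} and \eqref{chi-est}, we may
take
\[
r:=t^{-1/2}w_{0}^{2}+(1+t)^{-1}w_{0}+\delta(1+t)^{-2}.
\]
The first term has integral at most $C\delta N$, because
$\int_{0}^{\infty}t^{-1/2}\min\{\delta^{2},N^{2}/t\}dt=4\delta N$ and
$t^{-3/2}\log^{2}(1+t)$ is integrable. The other two have integral at most $CN$,
because $w_{0}\le Nt^{-1/2}(1+\log(1+t))$.
\end{proof}

\begin{lem}\label{lem.P}
The function $P(t):=\int_{0}^{t}G(t-\tau)*F(\tau)d\tau$ belongs to $\cO(\delta)$.
Moreover, $P(x,t)=t^{-1/2}\Phi(x/\sqrt t)$ and $\int_{\R}\Phi dx=0$.
\end{lem}

\begin{proof}
Since $(\eta_{*}^{-1})'=-a\chi_{*}\eta_{*}^{-1}$, two integrations by parts give
\[
\int_{\R}\eta_{*}^{-1}\chi_{*}''dx
=\frac a2\int_{\R}\eta_{*}^{-1}(\chi_{*}^{2})'dx=\frac{a^{2}}{2}d.
\]
Hence $\int_{\R}F_{*}dx=0$. So $F_{*}=f_{*}'$ for a Schwartz function $f_{*}$,
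with each seminorm at most $C\delta$. Thus $F=f_{x}$, where
$f(x,t):=t^{-1}f_{*}(x/\sqrt t)\in\cO(\delta t^{-1/2})$. In particular
$\|G(t-\tau)*F(\tau)\|_{1}\le C\delta(t-\tau)^{-1/2}\tau^{-1/2}$, so the integral
defining $P$ converges. By Lemma~\ref{lem.D}, $P$ is the $x$-derivative of a
function in $\cO(\delta t^{1/2})$. Therefore $P\in\cO(\delta)$ and
$\int_{\R}Pdx=0$. The substitution $\tau=t\sigma$ gives the formula for $P$.
\end{proof}

Both remaining theorems come from the following identity.

\begin{prop}\label{prop.id}
We have
\begin{equation}\label{identity}
u-\chi-V+\Psi=\p_{x}(\eta R),\qquad
R(t):=G(t)*(z_{0}+\Phi)+\int_{0}^{t}G(t-\tau)*\rho(\tau)d\tau.
\end{equation}
\end{prop}

\begin{proof}
The semigroup property of $G$ and the relation $P(1)=\Phi$ give
\begin{align}
\int_{0}^{t}G(t-\tau)*F(1+\tau)d\tau&=P(1+t)-G(t)*\Phi,\label{DF}\\
\int_{0}^{t}G(t-\tau)*\frac{G(1+\tau)}{1+\tau}d\tau&=\log(1+t)\,G(1+t).\notag
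\end{align}
Insert \eqref{split} into \eqref{aux} with $f=\varphi$. Since
$(\eta^{-1}\varphi)(0)=z_{0}$, the result is
\[
\eta^{-1}\varphi=R-P(1+t)-\kappa d\log(1+t)\,G(1+t).
\]
Now multiply by $\eta$, differentiate in $x$, and use
\begin{equation}\label{prof}
\p_{x}\bigl(\eta P(1+t)\bigr)=\Psi,\qquad
\p_{x}\bigl(\eta G(1+t)\bigr)=(1+t)^{-1}V_{*}(\zeta).
\end{equation}
This proves \eqref{identity}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm2}}]
We have $\|z_{0}\|_{1}+\|\Phi\|_{1}\le CN$ by Lemmas~\ref{lem.phi}
and~\ref{lem.P}. Hence $R\in\cO(N)$ by Lemmas~\ref{lem.D} and~\ref{lem.rho}.
Also $P(1+t)\in\cO(\delta)$. By \eqref{identity} and \eqref{prof},
\[
u-\chi-V=\p_{x}\bigl(\eta\,(R-P(1+t))\bigr)\in\cO(Nt^{-1/2}),
\]
and \eqref{Lp} gives the estimate.
\end{proof}

\section{Third Asymptotic Profile}

By Lemmas~\ref{lem.phi} and~\ref{lem.rho}, the integrals in \eqref{theta}
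converge absolutely. Since $\Phi$ has integral zero,
\[
\theta=\int_{\R}(z_{0}+\Phi)dx+\int_{0}^{\infty}\!\!\int_{\R}\rho\,dxdt.
\]
In other words, $\theta$ is the limit of the mass of $R(t)$.

\begin{lem}\label{lem.mass}
For every $l\ge0$, we have
$t^{l/2}\|\p_{x}^{l}(R(t)-\theta G(1+t))\|_{1}\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
For $h\in L^{1}(\R)$ and $0\le\tau<t$, set
\[
I(h,\tau,t):=t^{l/2}\Bigl\|\p_{x}^{l}
\Bigl(G(t-\tau)*h-G(1+t)\int_{\R}h\,dy\Bigr)\Bigr\|_{1}.
\]
Rescaling $x$ by $\sqrt t$, we obtain
\[
I(h,\tau,t)\le\int_{\R}|h(y)|\,
\Bigl\|\p_{x}^{l}G\Bigl(\cdot-\frac{y}{\sqrt t},1-\frac\tau t\Bigr)
-\p_{x}^{l}G\Bigl(\cdot,1+\frac1t\Bigr)\Bigr\|_{1}dy.
\]
For fixed $h$ and $\tau$, this tends to $0$ as $t\to\infty$ by dominated
convergence. The quantity in the lemma is at most
\[
I(z_{0}+\Phi,0,t)+\int_{0}^{t}I(\rho(\tau),\tau,t)d\tau
+C\int_{t}^{\infty}r(\tau)d\tau.
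\]
By \eqref{either}, $I(\rho(\tau),\tau,t)\le Cr(\tau)$, and $r$ is integrable. So
the middle term also tends to $0$ by dominated convergence, and so does the last
one.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm3}}]
By \eqref{identity} and \eqref{prof},
\[
u-\chi-V-Q=\p_{x}\bigl(\eta\,(R-\theta G(1+t))\bigr).
\]
Since $\eta$ is a multiplier, Lemma~\ref{lem.mass} and the Leibniz rule show
that the $l$-th derivative of the right hand side is $o(t^{-1/2-l/2})$ in
$L^{1}$, for every $l$. The first inequality in \eqref{Lp} now gives
\eqref{main}.
\end{proof}

\begin{rem}\label{rem.end}
{\rm We justify Remark~\ref{rem.sign}. By Theorem~\ref{thm3}, replacing $Q$ by
$W+\Psi$ turns the limit in \eqref{main} into $2\|\p_{x}^{l}\Psi_{*}\|_{p}$.
Suppose that this number is zero. Then $\eta_{*}\Phi$ is an integrable
polynomial, so $\Phi=0$ and $P=0$. Dividing \eqref{DF} by $t$ and letting
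$t\to0$, we get $F_{*}=0$, that is,
$\gamma\chi_{*}''=\kappa d\,\eta_{*}G(\cdot,1)$. Integration over $\R$ yields
$d=0$, and hence $M=0$.}
\end{rem}

\end{document}
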